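\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title[Sharp decay of plurisubharmonic exhaustions]{Sharp decay of plurisubharmonic exhaustion functions. Pseudoconvex domains with non-Lipschitz boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32U10, secondary 32W20, 32T35}
\keywords{hyperconvexity index, plurisubharmonic exhaustion, complex Monge--Amp\`ere equation}

\begin{document}

\begin{abstract}
We show that a bounded pseudoconvex domain with H\"older boundary can have hyperconvexity index zero. For $n\ge4$ we find the optimal decay of negative plurisubharmonic functions in terms of the modulus of continuity of the boundary, for moduli between Lipschitz and H\"older. A power rate is guaranteed exactly in the Lipschitz case.
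\end{abstract}

\maketitle

Let $\Om$ be a bounded pseudoconvex domain in $\C^n$ and let $\delta$ be the distance to its boundary. A \emph{modulus} is a continuous, concave, increasing function $\kappa$ on $[0,\infty)$ with $\kappa(0)=0$ and $\kappa(1)\ge2$. We say that $\partial\Om$ is of class $C^\kappa$ if near each boundary point, in suitable orthonormal real coordinates, $\Om$ is the region above the graph of a function $g$ with $|g(a)-g(a')|\le C\kappa(|a-a'|)$.

We ask how fast a negative plurisubharmonic (psh) function on $\Om$ can tend to zero at the boundary. In particular, we ask when there is a continuous one with
\begin{equation}\label{power}
-\rho\le C\delta^\alpha,\qquad \alpha>0 .
\end{equation}
The supremum of such $\alpha$, or zero if there is none, is Chen's \emph{hyperconvexity index} \cite{C1}. Diederich and Forn\ae ss \cite{DF1} obtained \eqref{power} for $C^2$ boundaries, and Harrington \cite{Ha} for Lipschitz ones. Hyperconvexity alone was proved for $C^1$, Lipschitz, log-Lipschitz and H\"older boundaries in \cite{KR}, \cite{D}, \cite{AHP} and \cite{C2}, and recently for all continuous graphs \cite{NRS}, \cite{WY}, \cite{H}. For H\"older boundaries Chen \cite{C2} found the local rate $|\log\delta|^{-a}$ with some $a>0$. Global estimates followed in \cite{CX1} and \cite{Yu}, the latter with a logarithmic rate. These works leave open whether Harrington's theorem extends to H\"older boundaries.

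We shall prove that it does not, in any dimension $n\ge3$, and that for $n\ge4$ the logarithmic rate is the true one. More generally, the decay is governed by the number of iterations
$$
N(t)=\min\{i\ge0:\ \kappa^{\circ i}(t)\ge1\}.
$$
For $\kappa(t)$ comparable to $t$, $t|\log t|$ and $t^\beta$, this number is comparable to $|\log t|$, $|\log t|/\log|\log t|$ and $\log|\log t|$ respectively. Every $\Om$ with $C^\kappa$ boundary has a negative psh function with $-\rho\le Ce^{-cN(\delta)}$. The same rate bounds the modulus of continuity of the solution to
\begin{equation}\label{MA}
(dd^cu)^n=f\,dV\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
for $0\le f\in L^p$, $p>1$ (Theorem \ref{main}). If $n\ge4$ and $t^{-\beta}\kappa(t)$ is nondecreasing for some $\beta>0$, only the constants in these bounds can be improved (Theorem \ref{sharp}). Moreover, for $n\ge4$ the class $C^\kappa$ guarantees a positive index, or H\"older continuity of the solutions to \eqref{MA}, if and only if $\kappa(t)=O(t)$.

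Hyperconvex Hartogs domains of index zero appear in \cite{CX2}, but we know of no earlier example with H\"older boundary. The acknowledgements of \cite{WY} report that an estimate of that note, combined with a result of Xiong, gives a positive index for H\"older domains. We have not seen that argument. The local statement is true (see the end of Section 2). Theorem \ref{sharp} shows that the global one fails for $n\ge3$.

The method comes from Ko\l odziej's proof of H\"older continuity on compact K\"ahler manifolds \cite{K2}. There, regularizations made in different charts are glued by a maximum with cut-off functions. The gluing is affordable because a change of chart costs one scale, which is a small part of the variation over many scales. We use this with ellipses in place of balls; related gluing appears in \cite{KR} and \cite{D}. The examples are built so that one scale really is lost at each change of chart. As in the worm domain \cite{DF2}, the loss accumulates by winding around an annulus.

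We do not decide the case $n=2$. For $n=3$ our upper and lower rates do not match. We also do not know whether the upper bound is sharp for moduli weaker than every H\"older one.

\section{Preliminaries}

The letters $c,C$ denote positive constants which may change from line to line. The function $N$ is nonincreasing, and $N(t)=1+N(\kappa(t))$ for $t<1$. By concavity, $\kappa(t)\ge2t$ and $\kappa^{\circ i}(st)\ge s\kappa^{\circ i}(t)$ for $s,t\in(0,1]$. Therefore
\begin{equation}\label{N}
N(st)\le N(s)+N(t),\qquad \kappa(t)\le C2^{-N(t)} .
\end{equation}

Let $\partial\Om$ be of class $C^\kappa$. There are finitely many balls $B_j'\Subset B_j$, unit vectors $v_j$, and constants $C_0\ge1$, $t_*<1/2$ with the following properties. The $B_j'$ cover $D=\{z\in\Om:\delta(z)<t_*\}$, and for $z\in D\cap B_j$,
\begin{equation}\label{graph}
z+[0,t_*]v_j\subset\Om,\qquad z-sv_j\notin\Om\ \text{ for some }0<s\le C_0\kappa(\delta(z)).
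\end{equation}
Here $s$ is the height of $z$ above the graph. By Fubini's theorem, $\{\delta<t\}$ has volume at most $C\kappa(t)$.

We use the comparison principle \cite{BT} in this form: if $u,v$ are bounded psh functions on a bounded open set, $\liminf(u-v)\ge0$ at the boundary and $(dd^cu)^n\le(dd^cv)^n$, then $v\le u$. We also need the uniform estimate of \cite{K1}.

\begin{theorem}\label{K}
Let $\mathbb B$ be a ball, $p>1$ and $0\le g\in L^p(\mathbb B)$. There is a psh function $w\in C(\overline{\mathbb B})$ with zero boundary values such that $(dd^cw)^n=g\,dV$ and $\|w\|_\infty\le C\|g\|_p^{1/n}$.
\end{theorem}

Fix $\mathbb B\Supset\Om$ and $0\le f\in L^p(\Om)$. For a Borel set $E\subset\Om$, let $w_E$ be the solution in $\mathbb B$ with density $f\mathbf 1_E$. Theorem \ref{K} with an exponent in $(1,p)$ and H\"older's inequality give $\gamma>0$ such that
\begin{equation}\label{wE}
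-C|E|^\gamma\le w_E\le0 .
\end{equation}

Put $J(\xi)=(1+\cosh\xi)/2$ and $E_r=\{J(\xi):|\re\xi|\le r\}$. This is a filled ellipse with foci $0$ and $1$, and $E_0=[0,1]$. Note that $E_1\subset\{|\zeta|<2\}$ and $E_r\supset[-r^2/4,0]$. The next lemma is a variant of the classical statement on Hartogs radii. It provides the local step, for which other arguments are given in \cite{NRS}, \cite{WY}, \cite{H}.

\begin{lemma}\label{ellipse}
Let $v\ne0$. On the open set $W=\{z:z+E_0v\subset\Om\}$ define
$$R_v(z)=\sup\{r:\ z+E_rv\subset\Om\}.$$
Then $-R_v$ is a negative psh function.
\end{lemma}

\begin{proof}
The function $R_v$ is positive, finite and lower semicontinuous. Let $\Gamma$ parametrize a closed affine disc in $W$, and let $P$ be a polynomial with $0<\re P<R_v\circ\Gamma$ on the unit circle. Consider the discs
$$
\zeta\mapsto\Gamma(\zeta)+J(sP(\zeta)+i\vartheta)v,\qquad 0\le s\le1,\ \vartheta\in\R .
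$$
Their boundaries stay in a compact subset of $\Om$, and for $s=0$ they lie in $\Om$. By the continuity principle they all lie in $\Om$. Their centres fill $\Gamma(0)+E_{\re P(0)}v$, so $R_v(\Gamma(0))\ge\re P(0)$. Taking the supremum over $P$ gives the mean value inequality.
\end{proof}

\section{Main theorem}

\begin{theorem}\label{main}
Let $\Om\subset\C^n$ be a bounded pseudoconvex domain with $C^\kappa$ boundary.

{\rm(i)} There is a negative psh function $\rho$ on $\Om$ with $-\rho\le Ce^{-cN(\delta)}$.

{\rm(ii)} For $p>1$ and $0\le f\in L^p(\Om)$, the psh solution $u\in C(\overline\Om)$ of \eqref{MA} exists and satisfies
$$|u(z)-u(z')|\le Ce^{-cN(|z-z'|)}.$$
\end{theorem}

Taking $f=1$ in (ii) gives a continuous function with the property in (i).

\begin{proof}
Choose smooth functions $-1\le\chi_j\le0$, equal to $0$ on $B_j'$ and to $-1$ near $\partial B_j$. Choose $\theta=c_1|z|^2-c_2$ so that each $\chi_j+\theta$ is psh and $-c_2\le\theta\le-1$ on $\Om$. Fix an integer $m\ge2(1+2c_2)$. Define scales by
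$$
t_0=t_*/2,\qquad \kappa(2t_{k+1})=\frac{t_k}{8C_0m^2},\qquad s_l=t_{lm}.
$$
Then $t_{k+1}\le t_k/32$. By \eqref{N}, $N(t_{k+1})\le N(t_k)+C$. Hence
\begin{equation}\label{scales}
N(s_l)\le C(l+1),\qquad \kappa(s_l)\le C2^{-l}.
\end{equation}

\begin{claim}
For each $l\ge0$ there is a psh function $V_l\le-2/m$ on $D$ such that $V_l\le-1$ where $\delta\ge s_l$, and $V_l\ge-1/2$ where $\delta\le2s_{l+1}$.
\end{claim}

By \eqref{graph} and Lemma \ref{ellipse}, the functions
$$u_{j,k}=-\min(1,R_{t_kv_j/2})$$
are psh on $D\cap B_j$. If $\delta(z)\ge t_k$, then $u_{j,k}(z)=-1$. If $\delta(z)\le2t_{k+1}$, the number $s$ in \eqref{graph} satisfies $2s/t_k\le1/(4m^2)$. Then $-2s/t_k\in E_{1/m}$, and so $u_{j,k}(z)\ge-1/m$. For a given $z$, at most one index $k$ is covered by neither case. The averages
$$
U_j=\frac1m\sum_{k=lm}^{lm+m-1}u_{j,k}
$$
therefore satisfy
\begin{equation}\label{mismatch}
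|U_i-U_j|<2/m\quad\text{on }D\cap B_i\cap B_j .
\end{equation}
Set
$$
V_l(z)=\max_{j:\,z\in B_j}\Big(U_j(z)+\frac2m\chi_j(z)\Big)+\frac2m\theta(z).
$$
Near $\partial B_j$, \eqref{mismatch} shows that the $j$-th entry is smaller than any entry with $z\in B_i'$. So $V_l$ is psh. The two upper bounds are clear. Where $\delta\le2s_{l+1}$ we have $V_l\ge-(1+2c_2)/m\ge-1/2$. This proves the claim.

Now put
$$
\rho(z)=\max\big(\{-1\}\cup\{2^{-l}V_l(z):\ \delta(z)<2s_l\}\big).
$$
On $\{s_l\le\delta<2s_l\}$ the $l$-th entry is at most $-2^{-l}$. There it does not exceed the preceding entry, or the constant $-1$ if $l=0$. Thus $\rho$ is psh on $\Om$, and
\begin{equation}\label{rho}
\rho\ge-2^{-l}\ \text{ on }\{\delta\le s_l\},\qquad \rho\le-2^{1-l}/m\ \text{ on }\{\delta\ge s_l\}.
\end{equation}
Together with \eqref{scales} this gives (i).

In particular $\Om$ is hyperconvex, and \eqref{MA} is solvable for $f\in C(\overline\Om)$ by \cite{B}. By the comparison principle and Theorem \ref{K}, the solutions for two densities $f_1,f_2$ differ by at most $C\|f_1-f_2\|_p^{1/n}$. Approximation gives the solution for $f\in L^p$.

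Comparison on $\{\delta<s_l\}$, with \eqref{rho}, yields
$$u\ge w_{\{\delta<s_l\}}+m2^l\|u\|_\infty\,\rho .$$
By \eqref{wE} and \eqref{scales}, it follows that $-u\le C2^{-\gamma l}+C2^{-l}$ on $\{\delta\le s_{2l}\}$. So $-u\le\omega(\delta)$, where $\omega(t)=Ce^{-cN(t)}$.

For the interior estimate we treat the density on a small exceptional set separately, as in \cite{K2} and \cite{GKZ}. Let $h\in\C^n$ have small norm $t$, and put $s=t^{1/3}$,
$$
\Om'=\Om\cap(\Om-h),\qquad E=\{z\in\Om':\ u(z+h)-u(z)>s\}.
$$
Caccioppoli's inequality for bounded subharmonic functions gives $\int_{\{\delta>s\}}|\nabla u|\le C/s$. Hence
$$|E|\le|\{\delta\le2s\}|+Ct/s^2\le C\kappa(s).$$
The function $v=u(\cdot+h)-\omega(t)-s+w_E$ is continuous and psh on $\Om'$, and $v<u$ on $\partial\Om'$. The open set $\{v>u\}$ is contained in $E$, where $(dd^cv)^n\ge f\,dV$. By the comparison principle this set is empty. Thus
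$$
u(z+h)-u(z)\le\omega(t)+s+C\kappa(s)^\gamma .
$$
By \eqref{N}, $s\le\kappa(s)\le C2^{-N(s)}\le C2^{-N(t)/3}$, and (ii) follows.
\end{proof}

In a single chart the rate is much better. By \eqref{graph}, the negative psh function $-R_{t_*v_j}$ is at least $-C\kappa(\delta)^{1/2}$ on $D\cap B_j$. So a H\"older domain always satisfies \eqref{power} near each boundary point. The next section shows that the loss in gluing cannot be avoided.

\section{Sharpness}

\begin{theorem}\label{sharp}
Let $n\ge4$ and let $\kappa$ be a modulus with $\kappa(t)/t\to\infty$ as $t\to0$. There are a bounded pseudoconvex domain $\Om\subset\C^n$ with $C^\kappa$ boundary, points $P_k\to\partial\Om$ and a constant $A$ such that every negative psh function $u$ on $\Om$ satisfies the following.

{\rm(a)} $-u(P_k)/\delta(P_k)^\alpha\to\infty$ for every $\alpha>0$.

{\rm(b)} If $t^{-\beta}\kappa(t)$ is nondecreasing on $(0,1]$ for some $\beta>0$, then
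$$-u(P_k)\ge c_u\,e^{-AN(\delta(P_k))}\qquad\text{with }c_u>0.$$

For $n=3$ and $\kappa(t)=2t^\beta$, $0<\beta<1$, there is such a domain for which {\rm(a)} holds, and {\rm(b)} holds with $N^3$ in place of $N$.
\end{theorem}

In particular, on these domains the solution of \eqref{MA} is not H\"older continuous unless $f=0$. When $\kappa(t)=O(t)$, the bound in (b) holds on a ball by the Hopf lemma.

The domain will contain a holomorphic half-strip winding around an annulus. Along the strip, the boundary is a graph alternately in the direction of $z_1$ and of $z_2$. While one direction is in use, the boundary moves one scale closer to the strip in the other direction.

We work in $\C^2\times(\C/2\Z)\times\C^{n-3}$ with coordinates $(z,\tau,\sigma)$, $\tau=x+iy$. This is embedded in $\C^n$ by $\tau\mapsto e^{i\pi\tau}$. The embedding is locally bi-Lipschitz and leaves the $z$-directions unchanged.

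For $t\le0$ let $\Lambda(t)=\log(\kappa(e^t)/e^t)$. This is a positive function with slope in $[-1,0]$. Put
$$
\ell(t)=\frac1{20}\int_{t-1}^t\Lambda,\qquad \lambda(r)=e^{\ell(\log r)}\quad(0<r\le1).
$$
Then $-\frac1{20}\le\ell'\le0$, and $|\ell''|\le\frac1{20}$ almost everywhere. Also $\lambda\ge1$, $\lambda(r)\to\infty$ as $r\to0$, and
\begin{equation}\label{lambda}
\frac{\kappa(r)}r\le\lambda(r)^{20}\le e\,\frac{\kappa(r)}r,\qquad
1\le\frac{\lambda(r)}{\lambda(r')}\le\Big(\frac{r'}r\Big)^{1/20}\quad(r\le r').
\end{equation}
Fix $r_0<1/2$ so small that $\lambda(r)\ge49$ and $r\lambda(r)^2\le1$ for $r\le r_0$. From now on $|z|<r_0$, and $\zeta\in\C$ has $|\zeta|<r_0$. Define
$$
\varphi(\zeta)=\tfrac34|\zeta|-\re\zeta,\qquad
\psi(\zeta)=\frac{\frac14|\zeta|-\re\zeta}{\lambda(|\zeta|)},\qquad\psi(0)=0 .
$$
The function $\varphi$ is convex. For $\zeta=re^{i\vartheta}$ we compute
$$
r\lambda(r)\,\Delta\psi=\tfrac14+(\ell'^2-2\ell'-\ell'')(\tfrac14-\cos\vartheta)>0,
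$$
so $\psi$ is subharmonic. Both functions are Lipschitz, and
\begin{equation}\label{mono}
\frac{\partial\varphi}{\partial\re\zeta}\le-\frac14,\qquad
\frac{\partial\psi}{\partial\re\zeta}\le-\frac1{2\lambda(|\zeta|)} .
\end{equation}

Take a smooth $2$-periodic function $b_0$ with values in $[-3,3]$, equal to $3$ for $|x|\le\frac18$ and to $-3$ for $\frac14\le|x|\le1$. For large $K$ the function $b(\tau)=b_0(x)+Ky^2$ is subharmonic. We consider only the annulus $Ky^2<1$, on which $b\le4$. Put
$$
G(\zeta,\tau)=\sup_{0<r\le1}\ r\log^+\frac{|\zeta|\,\lambda(r)^{b(\tau)}}r .
$$

\begin{lemma}\label{G}
The function $G$ is psh, $G(0,\tau)=0$, and $G$ has modulus of continuity $Ct\lambda(t)^4$. Moreover:

{\rm(i)} if $\dist(x,2\Z)\ge\frac14$, then $|\nabla_\zeta G|\le\lambda(|\zeta|)^{-2}$ and $G\le|\zeta|\lambda(|\zeta|)^{-2}$;

{\rm(ii)} if $\dist(x,2\Z)\le\frac18$, then $G\ge|\zeta|\lambda(|\zeta|)^2$.
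\end{lemma}

\begin{proof}
Each term of the supremum is psh. The terms are uniformly Lipschitz in $\tau$, because $r\log\lambda(r)$ is bounded. When $\zeta$ moves by $t$, the $r$-th term changes by at most $r\log(1+t\lambda(r)^4/r)$. For $r\ge t$ this is at most $t\lambda(t)^4$. For $r<t$, \eqref{lambda} and the inequality $\log(1+X)\le\sqrt X$ bound it by $r(t/r)^{3/5}\lambda(t)^2\le t\lambda(t)^2$. So $G$ has the stated modulus, and being continuous it is psh.

In (i) we have $b\le-2$. The $r$-th term vanishes unless $r<|\zeta|\lambda(r)^{-2}\le|\zeta|$. In that case its gradient has norm $r/|\zeta|\le\lambda(r)^{-2}\le\lambda(|\zeta|)^{-2}$. Integration along a radius gives the bound for $G$.

In (ii) we have $b\ge3$. Take $r=|\zeta|\lambda(|\zeta|)^2$. Then $\lambda(r)\ge\lambda(|\zeta|)^{9/10}$, so the argument of $\log^+$ is at least $\lambda(|\zeta|)^{7/10}>e$.
\end{proof}

Define continuous psh functions
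\begin{align*}
\Psi_0(z,\tau)&=\varphi(z_1)+\psi(z_2)+G(z_2,\tau),\\
\Psi_1(z,\tau)&=\varphi(z_2)+\psi(z_1)+G(z_1,\tau+1),
\end{align*}
and let $\Psi_k=\Psi_{k\bmod2}$. They vanish for $z=0$. Define also
\begin{equation}\label{h}
h_0=r_0/4,\qquad h_{k+1}=\frac{7h_k}{\lambda(h_k)}\le h_k\lambda(h_k)^{-1/2}.
\end{equation}

\begin{lemma}\label{switch}
If $\dist(x,k+2\Z)\le\frac18$ and $\Psi_k(z,\tau)<h_k$, then $\Psi_{k+1}(z,\tau)<h_{k+1}$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $k$ is even. Write $h=h_k$ and $\mu=\max(|z_1|,4h)$. By Lemma \ref{G}(ii),
$$
\varphi(z_1)+\tfrac12|z_2|\lambda(|z_2|)^2<h .
$$
Since $\varphi(z_1)\ge-|z_1|/4$, we get $|z_2|\lambda(|z_2|)^2\le\mu$. Hence $|z_2|\le\mu$, and then $|z_2|\le\mu\lambda(\mu)^{-2}$. Lemma \ref{G}(i) applies to $G(z_1,\tau+1)$, so
$$
\Psi_1\le\psi(z_1)+3\mu\lambda(\mu)^{-2}.
$$
Suppose $|z_1|\ge4h$. Then $\varphi(z_1)<|z_1|/4$, that is, $\re z_1>|z_1|/2$. So $\psi(z_1)<-\mu/(4\lambda(\mu))$ and $\Psi_1<0$. Otherwise $\mu=4h$ and $\psi(z_1)\le\frac54\mu/\lambda(\mu)$. Then $\Psi_1\le6h/\lambda(4h)<7h/\lambda(h)$.
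\end{proof}

Choose a smooth $2$-periodic field $v(x)\in\R^2\subset\C^2$ of unit vectors with nonnegative coordinates. We require $v=(1,0)$ for $\dist(x,2\Z)\le\frac13$, and $v=(0,1)$ for $\dist(x,1+2\Z)\le\frac13$. By \eqref{mono} and Lemma \ref{G}(i),
$$
\frac{\partial\Psi_k}{\partial\re z_j}\le-\frac1{4\lambda(|z_j|)}\qquad\text{for all }k,
$$
provided that $j=1$ and $\dist(x,1+2\Z)\ge\frac14$, or $j=2$ and $\dist(x,2\Z)\ge\frac14$. Given $x_0$, this applies near $x_0$ to every $j$ with $v_j(x_0)\ne0$. One coordinate of $v(x_0)$ is at least $\frac12$. On a planar segment of length at least $s/2$, a part of length at least $s/4$ lies at distance at least $s/8$ from the origin. Therefore
\begin{equation}\label{push}
\Psi_k(z+sv(x_0),\tau)\le\Psi_k(z,\tau)-\frac s{32\lambda(s)}\qquad(s>0,\ x\text{ near }x_0).
\end{equation}

\begin{proposition}\label{domain}
Let $n\ge3$. Let $H(\tau,\sigma)$ be a Lipschitz psh function near the circle $S=\{y=0,\ \sigma=0\}$ which vanishes on $S$. Suppose that on $T=\{H<0\}$ the coordinate $x\in\R/2\Z$ has a continuous real-valued lift $\tilde x$. Then there is a bounded pseudoconvex open set $\Om$ with $C^\kappa$ boundary such that, for all $(\tau,\sigma)\in T$ close enough to $S$,
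$$
(0,\tau,\sigma)\in\Om,\qquad\text{and}\qquad\delta(0,\tau,\sigma)\le h_k\ \text{ if }\ \tilde x>k-1 .
$$
\end{proposition}

\begin{proof}
Write $\re z=\xi v(x)+\xi'v(x)^\perp$, put $r=r_0/4$, and let
$$
q=|\im z|^2+y^2+|\sigma|^2+\xi'^2+\eta^2\big((\xi-r)^2-4r^2\big),\qquad Q=\{q<0\}.
$$
For fixed $x$ the set $Q$ is an ellipsoid, so $\partial Q$ is smooth. As $\eta\to0$, $\overline Q$ shrinks to $\Sigma=\{(\xi v(x),x,0):-r\le\xi\le3r\}$. For $\eta=0$ the function $q$ is strictly psh along $\Sigma$. On $\Sigma\cap\{\xi\ge r\}$ we have $H=0$, and $\Psi_k<0$ by \eqref{push}. So we can fix $\eta>0$ such that all our functions are defined near $\overline Q$, $q$ is psh there, and
\begin{equation}\label{cap}
\Psi_k<\min(0,-H)\quad\text{on }\overline Q\cap\{\xi\ge r\}.
\end{equation}

Put $T_0=T$, and $T_k=T\cap\{\tilde x>k-1\}$ for $k\ge1$. Let $\Om$ be the set of points of $Q$ which satisfy
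\begin{gather}
\Psi_0+H<0,\qquad\Psi_1+H<0,\tag{$*$}\\
\Psi_k<h_k\quad\text{if }(\tau,\sigma)\in T_k,\tag{$*_k$}
\end{gather}
the last condition being imposed for every $k\ge0$. By Lemma \ref{switch},
\begin{equation}\label{redundant}
(*_{k-1})\ \text{ implies }\ \Psi_k<h_k\quad\text{over }T\cap\{|\tilde x-(k-1)|\le\tfrac18\}.
\end{equation}

A point $(0,\tau,\sigma)$ with $(\tau,\sigma)\in T$ and $y^2+|\sigma|^2<3\eta^2r^2$ lies in $\Om$. Replace its coordinate $z_1$ (for even $k$) or $z_2$ (for odd $k$) by $-h_k$. This makes $\Psi_k=\frac74h_k$, which gives the bound for $\delta$. It remains to check pseudoconvexity and the regularity of the boundary.

\emph{Pseudoconvexity.} Let $\Om_i$ be defined like $\Om$, but using $(*_k)$ only for $k\le i$. Near a point of $\overline Q$ where $H\ge0$ we have $-H<h_i$, so these conditions follow from $(*)$. Near a point where $H<0$, each of them is either in force throughout, absent throughout, or redundant by \eqref{redundant}. Thus $\Om_i$ is locally given by finitely many strict inequalities for continuous psh functions. It is therefore open and pseudoconvex.

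The intersection $\Om=\bigcap\Om_i$ is open. Indeed, near a point of $\Om$ with $H\ge0$ we have $\Psi_0,\Psi_1<0$, so every $(*_k)$ holds. Near a point with $H<0$ only finitely many conditions occur. Hence $\Om$ is pseudoconvex.

\emph{Regularity.} Let $P_0\in\partial\Om$. If $\xi(P_0)\ge r$, then $\Om=Q$ near $P_0$ by \eqref{cap}. Otherwise put $v=v(x(P_0))$. We show that, for a large constant $C_1$,
\begin{equation}\label{ball}
B(P+sv,t)\subset\Om\qquad\text{if }P\in\Om\text{ is near }P_0,\ s\text{ is small and }s\ge C_1\kappa(t).
\end{equation}
This says that near $P_0$ the set $\Om$ is the region above a graph in the direction $v$, with modulus $C_1\kappa$.

Let $P'\in B(P+sv,t)$. The derivative of $q$ at $P_0$ in the direction $v$ is $2\eta^2(\xi-r)<0$, so $P'\in Q$. Let $L$ be the Lipschitz constant of $H$. We have $s\ge t$, and so $s/\lambda(s)\ge C_1t\lambda(t)^{19}/e$ by \eqref{lambda}. Now \eqref{push} and Lemma \ref{G} give, for large $C_1$,
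$$
\Psi_k(P')\le\Psi_k(P)-\frac s{32\lambda(s)}+Ct\lambda(t)^4\le\Psi_k(P)-Lt .
$$
Hence $P'$ satisfies $(*)$.

Suppose that $P'$ lies over $T_k$. Join the $(\tau,\sigma)$-components of $P$ and $P'$ by a segment; its length is less than $t<\frac18$. If the segment lies in $T$, then either $k=0$ or $\tilde x(P)>k-\frac98$. By $(*_k)$ and \eqref{redundant}, $\Psi_k(P)<h_k$, and so $\Psi_k(P')<h_k$. If the segment leaves $T$, then $H(P)\ge-Lt$. So $\Psi_k(P)<Lt$ by $(*)$, and $\Psi_k(P')<0$. In both cases $(*_k)$ holds at $P'$, which proves \eqref{ball}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $U$ be positive and superharmonic near a half-strip $\{\re w\ge a,\ |\im w|\le d\}$. The minimum principle gives
\begin{equation}\label{strip}
U(w)\ge c\,\re e^{-\pi w/(2d)}\qquad\text{for some }c>0.
\end{equation}

Let $n\ge4$. For $|y|<1$ and $\re\sigma_1>0$ put
$$
H_1=|\sigma_1|\,\big|e^{i\pi(\tau+\log\sigma_1)}-1\big|-\tfrac12\re\sigma_1 .
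$$
This function is psh and Lipschitz, and $H_1\le C|\sigma_1|$. For large $M$, the convex function $H_2=M(|\im\sigma_1|-\re\sigma_1)$ exceeds $H_1$ when $\pi/3\le|\arg\sigma_1|<\pi/2$. Let $H=\max(H_1,H_2)$ for $\re\sigma_1>0$, and $H=H_2$ elsewhere. Then $H$ is Lipschitz and psh off $\{\sigma_1=0\}$. It is therefore psh everywhere, and it vanishes for $\sigma_1=0$.

On $T=\{H<0\}$ we have $\re\sigma_1>0$ and $|e^{i\pi(\tau+\log\sigma_1)}-1|<\frac12$. So $x$ has a unique lift with $|\tilde x+\log|\sigma_1||<\frac16$, and this lift is continuous. Thus Proposition \ref{domain} applies.

Consider the holomorphic map
$$
\Gamma(w)=(0,\ w\bmod2,\ (e^{-w},0,\dots,0)).
$$
For $|\im w|<\pi/4$ its image lies over $T$, with $\tilde x=\re w$. If $a$ is large and $d$ is small, $\Gamma$ maps a neighbourhood of the half-strip into $\Om$. Replace $\Om$ by the component containing this image, and put $P_k=\Gamma(k)$ for large $k$. Applying \eqref{strip} to $-u\circ\Gamma$, we obtain
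$$
-u(P_k)\ge c_ue^{-\pi k/(2d)},\qquad\delta(P_k)\le h_k .
$$
Since $h_{k+1}/h_k\to0$, this proves (a).

Under the assumption in (b), fix an integer $i\ge40/\beta$. By \eqref{lambda} and \eqref{h},
$$
\kappa(h_{k+i})\le\kappa(h_k)\,(h_{k+i}/h_k)^\beta\le h_k\lambda(h_k)^{20-i\beta/2}\le h_k .
$$
So $N(h_{k+i})\ge N(h_k)+1$, and therefore
\begin{equation}\label{count}
k\le iN(h_k)\le iN(\delta(P_k)).
\end{equation}
This proves (b).

Now let $n=3$, so that there is no variable $\sigma$. On $\{\re w>a,\ |\im w|<1\}$, with $a$ large, the map $\tau(w)=w^{1/3}+iw^{-1/3}$ is injective. Its values satisfy $|y-1/x|\le\frac25x^{-2}$, where $x=\re\tau(w)$ is large. Since $1/x-1/(x+2)>\frac45x^{-2}$, the map remains injective modulo $2\Z$. Its image is a band which spirals towards the circle $S$.

Near $S$, put $H=-\re e^{-5w}$ on the image of $\{|\im w|\le3\pi/10\}$, and $H=0$ elsewhere. At the edges of this band, $H$ is locally $\max(-\re e^{-5w},0)$. So $H$ is subharmonic off $S$. Its gradient is bounded, and $H=o(|y|)$. For each $\varepsilon>0$, the function $H+\varepsilon|y|$ has a local minimum at every point of $S$, and hence is subharmonic. Letting $\varepsilon\to0$, we see that $H$ is subharmonic.

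The set $T$ corresponds to $|\im w|<\pi/10$, and we take $\tilde x=\re\tau(w)$. Apply Proposition \ref{domain}, and use \eqref{strip} with $d=\pi/12$ along $\Gamma(w)=(0,\tau(w))$. At $P_k=\Gamma(k^3)$ we have $\tilde x=k$, and so
$$
-u(P_k)\ge c_ue^{-6k^3},\qquad\delta(P_k)\le h_k .
$$
With \eqref{count} this gives (b) with $N^3$ in place of $N$. For $\kappa(t)=2t^\beta$ we have $N(t)=O(\log|\log t|)$, so (a) follows as well.
\end{proof}

\begin{thebibliography}{GKZ}

\bibitem[AHP]{AHP} B. Avelin, L. Hed and H. Persson, \emph{A note on the hyperconvexity of pseudoconvex domains beyond Lipschitz regularity}, Potential Anal. \textbf{43} (2015), 531--545.

\bibitem[BT]{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem[B]{B} Z. B\l ocki, \emph{The complex Monge--Amp\`ere operator in hyperconvex domains}, Ann. Scuola Norm. Sup. Pisa \textbf{23} (1996), 721--747.

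\bibitem[C1]{C1} B.-Y. Chen, \emph{Bergman kernel and hyperconvexity index}, Anal. PDE \textbf{10} (2017), 1429--1454.

\bibitem[C2]{C2} B.-Y. Chen, \emph{Every bounded pseudoconvex domain with H\"older boundary is hyperconvex}, Bull. London Math. Soc. \textbf{53} (2021), 1009--1015.

\bibitem[CX1]{CX1} B.-Y. Chen and Y. Xiong, \emph{A psh Hopf lemma for domains with cusp conditions}, arXiv:2112.09480.

\bibitem[CX2]{CX2} B.-Y. Chen and Y. Xiong, \emph{Quantitative hyperconvexity and the Bergman distance}, arXiv:2610.34339.

\bibitem[D]{D} J.-P. Demailly, \emph{Mesures de Monge--Amp\`ere et mesures pluriharmoniques}, Math. Z. \textbf{194} (1987), 519--564.

\bibitem[DF1]{DF1} K. Diederich and J. E. Forn\ae ss, \emph{Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. \textbf{39} (1977), 129--141.

\bibitem[DF2]{DF2} K. Diederich and J. E. Forn\ae ss, \emph{Pseudoconvex domains: an example with nontrivial Nebenh\"ulle}, Math. Ann. \textbf{225} (1977), 275--292.

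\bibitem[GKZ]{GKZ} V. Guedj, S. Ko\l odziej and A. Zeriahi, \emph{H\"older continuous solutions to Monge--Amp\`ere equations}, Bull. London Math. Soc. \textbf{40} (2008), 1070--1080.

\bibitem[Ha]{Ha} P. S. Harrington, \emph{The order of plurisubharmonicity on pseudoconvex domains with Lipschitz boundaries}, Math. Res. Lett. \textbf{15} (2008), 485--490.

\bibitem[H]{H} T. Harz, \emph{An answer to ``Hyperconvexity of pseudoconvex domains with continuous boundaries'' by X. Wang and C. Yang}, arXiv:2611.33755.

\bibitem[KR]{KR} N. Kerzman and J.-P. Rosay, \emph{Fonctions plurisousharmoniques d'exhaustion born\'ees et domaines taut}, Math. Ann. \textbf{257} (1981), 171--184.

\bibitem[K1]{K1} S. Ko\l odziej, \emph{The complex Monge--Amp\`ere equation}, Acta Math. \textbf{180} (1998), 69--117.

\bibitem[K2]{K2} S. Ko\l odziej, \emph{H\"older continuity of solutions to the complex Monge--Amp\`ere equation with the right-hand side in $L^p$: the case of compact K\"ahler manifolds}, Math. Ann. \textbf{342} (2008), 379--386.

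\bibitem[NRS]{NRS} S. Nemirovski, J. Reppekus and N. Shcherbina, \emph{Hulls and boundaries}, arXiv:2605.25800.

\bibitem[WY]{WY} X. Wang and C. Yang, \emph{Hyperconvexity of pseudoconvex domains with continuous boundaries}, arXiv:2611.30768.

\bibitem[Yu]{Yu} T. Yu, \emph{On the log-hyperconvexity index of pseudoconvex H\"older domains in $\C^n$}, arXiv:2402.05047.

\end{thebibliography}

\end{document}
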